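\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\pg{\mbox{\rm PG}}
\def\ag{\mbox{\rm AG}}
\def\gf{\mbox{\rm GF}}
\def\W{\mbox{\rm W}}
\def\Q{\mbox{\rm Q}}
\def\F{\mathbb{F}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\O{\mathcal{O}}
\def\CB{\mathrm{CB}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill $\square$\medskip}

\begin{document}

\title{On the extendability of large affine point sets not determining a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a sufficiently large odd prime power that is not a prime. We show that a set of at least $q^2-q+2$ points of $\ag(3,q)$ that does not determine the points of a conic at infinity extends to a set of $q^2$ points with the same directions. As an application, the largest maximal partial ovoids of $\Q(4,q)$, other than ovoids, have exactly $q^2-q+2$ points. Both results are sharp.
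\end{abstract}

{\bf keywords:} directions in an affine space, partial ovoids, symplectic spreads

{\bf MSC (2020):} 05B25, 51E12, 51E14, 51E20, 51E23.

\section{Introduction}

Throughout, $q=p^h$ with $p$ an odd prime, and $\ag(3,q)$ is the complement of a plane $\pi_\infty$ of $\pg(3,q)$. A set $U\subseteq\ag(3,q)$ {\em determines} the direction $t\in\pi_\infty$ if two of its points are collinear with $t$. If some direction is not determined, then $|U|=q^2-\varepsilon$ with $\varepsilon\geq0$, and one asks whether the $\varepsilon$ missing points can be added. For $\varepsilon=2$, De Beule and G\'acs proved the following.

\begin{theo}[\cite{DBG}]\label{th:dbg}
Let $h>1$. A set of $q^2-2$ points of $\ag(3,q)$ that does not determine a set of at least $p+2$ directions extends to a set of $q^2$ points not determining these directions.
\end{theo}

De Beule, Sziklai and Tak\'ats asked what happens for larger $\varepsilon$, and they located the obstruction for $\varepsilon=2$. In dimension three their result implies the following.

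\begin{theo}[\cite{DBST}]
A set of $q^2-2$ points of $\ag(3,q)$ extends to a set of $q^2$ points with the same directions, unless its non-determined directions lie on a line or on a conic.
\end{theo}

The conic is the case that motivated Theorem~\ref{th:dbg}. A set of $q^2-\varepsilon$ points not determining a non-singular conic is equivalent to a partial ovoid of $\Q(4,q)$ with $q^2+1-\varepsilon$ points. Such a set extends if $\varepsilon=1$, see \cite{PT}. For $\varepsilon=2$ there are exceptions when $q\in\{3,5,7,11\}$, see \cite{CDBS}. There are none when $h>1$ \cite{DBG,DB}, and Bamberg and Mattheus \cite{BM} recently excluded the primes $q\geq13$. Govaerts, Storme and Van Maldeghem \cite{GSVM} showed that a maximal example with small $\varepsilon$ has $\varepsilon$ even. To our knowledge, already $\varepsilon=4$ has remained open for odd $q$, while the standard non-extendable example has $\varepsilon=q-1$.

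In this paper we close this gap for all large non-prime $q$. We prove that there is an absolute constant $q_0$ such that, if $h>1$ and $q\geq q_0$, then {\em every} $\varepsilon\leq q-2$ allows the extension (Theorems~\ref{th:main} and~\ref{th:ovoid}). Prime fields are not covered.

The proof uses the symplectic quadrangle $\W(3,q)$ and has two parts. One is algebraic and holds for every odd non-prime $q$: a spread of $\pg(3,q)$ with at most $q-2$ non-isotropic lines has none (Theorem~\ref{th:spread}). The other shows, for large $q$, that the points missed by a large partial spread of $\W(3,q)$ can be partitioned into lines of $\pg(3,q)$. The last section contains the application to partial ovoids.

\section{The main result}

Let $\perp$ be a symplectic polarity of $\pg(3,q)$. A line $L$ is {\em isotropic} if $L=L^\perp$; otherwise $L$ and $L^\perp$ are skew. A {\em partial spread} of $\W(3,q)$ with {\em deficiency} $\delta$ is a set of $q^2+1-\delta$ pairwise skew isotropic lines.

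Forms, curves and surfaces are taken over the algebraic closure $\F$ of $\gf(q)$. Points, lines and planes are those of $\pg(3,q)$ unless we say otherwise, and forms are evaluated at fixed coordinate vectors over $\gf(q)$. We write $\chi_A$ for the characteristic function of $A$.

\begin{definition}
A point set $H$ is {\em admissible} with parameter $\delta$ if
\begin{itemize}
\item[(H1)] $|H\cap P^\perp|=\delta+q\chi_H(P)$ for every point $P$;
\item[(H2)] $\sum_{P\in H}F(P)=0$ for every form $F$ of degree $q-1$.
\end{itemize}
The points of $H$ are called {\em holes}, a plane with $q+\delta$ holes is called {\em rich}, and $m(L)$ is the number of holes on the line $L$.
\end{definition}

\begin{lemma}\label{le:holes}
The points not covered by a partial spread of $\W(3,q)$ with deficiency $\delta$ form an admissible set with parameter $\delta$. Every admissible set $H$ has the following properties.
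\begin{itemize}
\item[(i)] There are $\delta(q+1)$ holes and equally many rich planes. A point $X$ lies in $\delta+q\chi_H(X)$ rich planes.
\item[(ii)] A line $L$ lies in $m(L)=m(L^\perp)$ rich planes. So every line of a rich plane contains a hole, and a line with more than $\delta$ holes is contained in $H$.
\item[(iii)] If $L\subseteq H$, then $L^\perp\subseteq H$, and $H\setminus(L\cup L^\perp)$ is admissible with parameter $\delta-1$ or $\delta-2$.
\end{itemize}
\end{lemma}

\begin{proof}
The plane $P^\perp$ contains a line of the partial spread precisely when $P$ is covered, and it meets each other line in one point. This gives (H1). A form of degree $q-1$ sums to zero over $\gf(q)^2$ and over $\gf(q)^4$, hence over every line and over $\pg(3,q)$. This gives (H2).

Summing (H1) over all $P$ gives $|H|=\delta(q+1)$. Summing it over $P\in L$ gives $|H|+qm(L^\perp)=\delta(q+1)+qm(L)$. Since $P^\perp$ is rich precisely when $P\in H$, (i) and (ii) follow. For (iii), note that $L\cup L^\perp$ is admissible with parameter $1$ or $2$.
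\end{proof}

\subsection{Spreads with few non-isotropic lines}

For $h=2$ the next lemma is essentially a case of a theorem of Ball and Vilar \cite[Theorem 4.5]{BV}. Our proof combines R\'edei's double root argument \cite{Redei} with an osculating conic, in the manner of St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{le:weight}
Let $h>1$, and let $\varphi:\gf(q)\to\gf(q)$ be a non-zero function such that $\sum_x\varphi(x)x^n=0$ whenever $0\leq n\leq q-p-1$ and $n\not\equiv-1\pmod p$. Then $\varphi$ is non-zero at $(q-1)/2$ or more elements.
\end{lemma}

\begin{proof}
Represent $\varphi$ by the polynomial $\sum_x\varphi(x)(1-(X-x)^{q-1})$. The hypothesis says that every exponent occurring in it is smaller than $p$ or divisible by $p$. So $\varphi=v^p+w$ with $\deg v<q/p$ and $\deg w<p$.

Let $G=\prod(X-x)$, taken over the zeros of $\varphi$ in $\gf(q)$, and suppose that $\deg G\geq(q+3)/2$. Then $\varphi$ is not a $p$-th power, so $w'\neq0$. Put
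\[
d=\deg w'\leq p-2,\qquad Y=X^q-X,\qquad D=\varphi+Yw'.
\]
Then $\deg D=q+d$ and $D'=Yw''$. Hence $D=NG^2$ for a non-zero polynomial $N$ with
\begin{equation}\label{eq:N}
\deg N\leq d-3.
\end{equation}
In particular $p\geq5$. Put $a=w''/2$, $b=a'/3$ and $c=a''/12$, so that $\deg a=d-1$.

The polynomial $v^p+w(X^q)$ is a $p$-th power and vanishes at the roots of $G$, so it is divisible by $G^5$. Taylor expansion of $w(X+Y)$ now gives $D\equiv-(aY^2+bY^3+cY^4)\pmod{G^5}$. On substituting, we find that $G^5$ divides
\[
E=a^3D+a^4Y^2-a^2bYD+(ac-b^2)D^2 .
\]
But $\deg E\leq2q+4d-4\leq 2q+4p-12<5(q+3)/2$, because $q\geq p^2$. So $E=0$.

Let $x_0\in\F$ be a root of $a$, of multiplicity $e\leq p-3$. If $e=p-3$, then $a$ is a multiple of $(X-x_0)^{p-3}$, so $ac=b^2$ and $b=-a/(X-x_0)$. Then $E=0$ becomes
\[
D\cdot(X^q-x_0)=-a\,(X-x_0)Y^2 .
\]
The left side has a root of multiplicity at least $q$ and the right side has none. Hence $e\leq p-4$.

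The leading coefficient of $ac-b^2$ at $x_0$ is a non-zero multiple of $e(e+3)$, so its order there is exactly $2e-2$. The first three terms of $E$ have order at least $3e-1$. Hence $D(x_0)=0$. Let $i\in\{0,1\}$ be the order of $Y$ at $x_0$. As $D'=2aY$ has order $e+i<p-1$, the order of $D$ is $e+i+1$. The order of $G^2$ is at most $2i$, so that of $N$ is at least $e$. Thus $a$ divides $N$, contradicting (\ref{eq:N}).
\end{proof}

We use the following coordinates. On $\gf(q)^2\oplus\gf(q)^2$ take the symplectic form $\langle(u,u'),(v,v')\rangle=u\cdot v'-u'\cdot v$, and let $L_\infty=\{(0,v')\}$. The lines skew to $L_\infty$ are the lines $L_M=\{(v,Mv)\}$, where $M$ is a $2\times2$ matrix. We have $L_M^\perp=L_{M^{T}}$, and $L_M$, $L_{M'}$ are skew precisely when $M-M'$ is non-singular.

\begin{theo}\label{th:spread}
Let $h>1$. If a spread of $\pg(3,q)$ has at most $q-2$ non-isotropic lines, then all its lines are isotropic.
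\end{theo}

\begin{proof}
Let $T$ be the set of non-isotropic lines of the spread, and suppose that it contains a line $L$. The union $H$ of $T$ is admissible. Since $|T|\leq q$, the only lines in $H$ are those of $T$. By Lemma~\ref{le:holes}(iii), $T$ consists of $k\leq(q-3)/2$ pairs of polar lines.

An isotropic line meets both lines of a pair or neither. Of the $(q+1)^2$ isotropic lines meeting $L$, exactly $q+1$ meet any given other pair. So some isotropic line $\ell$ meets $L$ and $L^\perp$, and no other line of $T$. Take $P\in\ell\setminus H$. Choose coordinates such that $L_\infty$ is the spread line on $P$, and $P=((0,0),(0,1))$. The other spread lines are given by a set $\mathcal M$ of $q^2$ matrices
\[
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
The entry $a$ records which of the isotropic lines on $P$, other than $L_\infty$, meets $L_M$.

For $v\neq0$, the vectors $Mv$ with $M\in\mathcal M$ run once through $\gf(q)^2$. Let $0\leq n\leq q-p-1$. Since $0<p<q-1$, the polynomial
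\[
\sum_{M\in\mathcal M}(a+bt)^{n+1}(c+dt)^p
\]
vanishes for all $t\in\gf(q)$. Its coefficient of $t^{n+1+p}$ vanishes as well, as $v=(0,1)$ shows. So its degree is less than $q$, and it is zero. The coefficient of $t$ gives $(n+1)\sum a^nbc^p=0$. Taking $v=(1,0)$ gives $\sum a^nc^{p+1}=0$, because $p+1<q-1$. Hence
\[
\sum_{M\in\mathcal M}a^n(b-c)c^p=0\qquad\mbox{if }n\not\equiv-1\pmod p .
\]
Symmetric matrices contribute nothing here, and a pair $\{M,M^T\}$ contributes $-a^n(b-c)^{p+1}$.

Let $\varphi(x)$ be the sum of $(b-c)^{p+1}$ over the pairs with $a=x$. Then $\varphi$ has at most $k$ non-zero values, and it is non-zero at the element corresponding to $\ell$. This contradicts Lemma~\ref{le:weight}.
\end{proof}

\subsection{Covering point sets by curves}

Call a finite set $Z\subset\pg(3,\F)$ a $\CB(r)$ set if there are non-zero weights $c_P\in\F$ with $\sum_{P\in Z}c_PF(P)=0$ for all forms $F$ of degree $r$. This is the Cayley--Bacharach property. It implies that no form of degree at most $r$ vanishes at all points of $Z$ except one. Removing the zeros of a form of degree $j$ leaves a $\CB(r-j)$ set.

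Small sets of this kind are known to lie on curves of low degree, see e.g.\ \cite{Ban,Pic}. We need the following quantitative version.

\begin{lemma}\label{le:curve}
Let $Z$ be a $\CB(r)$ set on which two coprime forms $f,g$ of degrees $a,b$ vanish, where $2(a+b-2)\leq r$. Then $Z$ is covered by components of the curve $f=g=0$ of total degree at most $|Z|/(r+4-a-b)$.
\end{lemma}

\begin{proof}
Put $s=a+b-2$. Choose affine coordinates $(w,x,y)$ over $\F$ such that $w$ takes distinct finite values $w_P$ on $Z$, and the common line of the planes $w=\mathrm{const}$ misses the curve. Let $K=\F(w)$. From now on degrees refer to $x,y$.

The leading forms of $f$ and $g$ are coprime elements of $\F[x,y]$. This has two consequences. Every element of $\F[w,x,y]$ is congruent modulo $(f,g)$ to one of degree at most $s$. Moreover, an element of degree $t$ in the ideal $(f,g)$ of $K[x,y]$ equals $uf+vg$ with both terms of degree at most $t$.

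Define a $K$-linear functional on $K[x,y]$ by
\[
\mu(F)=\sum_{P\in Z}\frac{c_P\,F(w,x_P,y_P)}{w-w_P}.
\]
Let $u$ be a monomial of degree at most $r-a$. As $f(P)=0$, the quotient $f(w,x_P,y_P)/(w-w_P)$ is a polynomial in $w$, whose coefficients are polynomials of total degree less than $a$ in the coordinates of $P$. So $\mu(uf)=0$ by the $\CB(r)$ property, and similarly for $g$. Therefore there is a functional $\bar\mu$ on $A=K[x,y]/(f,g)$ that agrees with $\mu$ up to degree $r$.

Let $J$ be the largest ideal of $A$ in the kernel of $\bar\mu$, and let $D=\dim_KA/J$. The preimage of $J$ in $\F[w,x,y]$ defines a union $\Gamma$ of components of the curve, of degree at most $D$. If $F$ is in this preimage, reduce it modulo $(f,g)$ to degree at most $s$. Then $\mu(F)=0$, and the residue at $w_P$ gives $F(P)=0$. So $Z\subseteq\Gamma$.

Choose a basis $e_1,\dots,e_D$ of $A/J$ consisting of monomials, greedily by degree, and let $h(t)$ of them have degree $t$. Then $h$ is the Hilbert function of a graded quotient of a complete intersection of type $(a,b)$ in two variables. So $h(t)=t+1$ up to some point, $h$ is non-increasing from there on, and $h(t)\leq s+1-t$ for $t\leq s$. Each non-empty set $\{t:h(t)>i\}$ is therefore an interval starting at $i$ and ending no later than $s-i$. Consequently $\sum_i\deg e_i\leq Ds/2$.

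The pairing $\bar\mu(uv)$ on $A/J$ is non-degenerate and $2s\leq r$, so $\Delta=\det(\mu(e_ie_j))$ is a non-zero rational function of $w$. Its finite poles are among the $w_P$. They are simple, because the matrix of residues at $w_P$ has rank at most one. At infinity, the $\CB(r)$ property shows that $\mu(u)$ vanishes to order at least $r+2-\deg u$ for a monomial $u$. Comparing the poles and zeros of $\Delta$ gives
\[
|Z|\geq\sum_i(r+2-2\deg e_i)\geq D(r+2-s).
\]
\end{proof}

\begin{cor}\label{co:surface}
Let $Z$ be a $\CB(r)$ set on an irreducible surface $S$ of degree $d$, and put $m=\lceil\sqrt{|Z|/d}\,\rceil+d+1$. If $2(m+d)\leq r$, then $Z$ lies on a curve in $S$ of degree at most $|Z|/(r-m-d)$.
\end{cor}

\begin{proof}
The forms of degree $m$ restrict to a subspace of $\F^Z$ that is totally isotropic for a non-degenerate bilinear form, because $2m\leq r$. So this subspace has dimension at most $|Z|/2$. Their restrictions to $S$ span a space of dimension at least $d(m-d)^2/2>|Z|/2$. Hence some form of degree $m$ vanishes on $Z$ but not on $S$, and Lemma~\ref{le:curve} applies.
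\end{proof}

In the remaining lemmas $q$ tends to infinity through odd prime powers, and $H$ is admissible with $1\leq\delta\leq q-2$. We pass to subsequences when convenient. We use freely that a curve of degree $D$ has at most $D(q+1)$ points in $\pg(3,q)$.

\begin{lemma}\label{le:small}
Let $e$ be an integer combination of $\chi_H$ and characteristic functions of lines. Suppose that $e$ has values in $\{0,1,-1\}$ and a support of size $o(q^2)$. Then the support is covered by $o(q)$ lines, on each of which $e$ takes one of the values $1,-1$ at $q-o(q)$ points.
\end{lemma}

\begin{proof}
Write $e(A)$ for the sum of $e$ over $A$. The sum over all points is $\nu(q+1)$ for an integer $\nu=o(q)$, and $e(\pi)=\nu+qe^*(\pi)$ with $e^*(\pi)\in\mathbb Z$ for every plane $\pi$. Double counting gives
\begin{equation}\label{eq:star}
\sum_{\pi\ni P}e^*(\pi)=\nu+qe(P),\qquad\sum_{\pi\supset L}e^*(\pi)=e(L).
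\end{equation}

The support $Z$ is a $\CB(q-1)$ set. Let $m=\lceil\sqrt{2|Z|}\,\rceil=o(q)$. The forms of degree $m$ vanishing on $Z$ span a space of dimension greater than $\binom{m+2}{3}$, so they have no common factor. By Lemma~\ref{le:curve}, $Z$ lies on a curve $\Gamma$ of degree $D=o(q)$.

If the components of $\Gamma$ in a plane $\pi$ have total degree $D_\pi$, then $|Z\cap\pi|\leq D_\pi(q+1)+D$. Hence $|e^*(\pi)|\leq D_\pi$. Let $P\in Z$. A component of $\Gamma$ lies in at most one plane on $P$, unless it is a line of $\pg(3,q)$ through $P$. So the planes on $P$ containing no such line contribute at most $D$, in absolute value, to the first sum in (\ref{eq:star}). It follows that such a line exists.

Now replace $\Gamma$ by a minimal subfamily of its lines covering $Z$. Each line $L$ of this family has a point $P\in Z$ that lies on no other one. The same estimate and (\ref{eq:star}) give $|e(L)-qe(P)|\leq D+|\nu|=o(q)$.
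\end{proof}

The interpolation step in the next proof is of the kind used in \cite{PS}.

\begin{lemma}\label{le:quadric}
Let $S$ be a hyperbolic quadric. Suppose that a form $f$ of degree $k=O(q^{2/3})$ vanishes at all holes outside $S$, but does not vanish identically on $S$. Then either $H\cap S$ differs in $o(q^2)$ points from a union of lines of one regulus, or all but $o(q)$ lines of $S$ contain $q/2+o(q)$ holes.
\end{lemma}

In the second case we call $S$ {\em balanced}.\medskip

\begin{proof}
View $S$ as the grid $\pg(1,q)\times\pg(1,q)$, with rows and columns, and put $r=q-1-k$. Let $\mathcal C$ be the space of functions $c:S\to\gf(p)$ with $\sum cfF=0$ for all forms $F$ of bidegree $(r,r)$. It contains $\chi_{H\cap S}$ and the characteristic functions of all rows and columns. Put $K=\lfloor q^{0.9}\rfloor$.

{\em Claim.} Let $c\in\mathcal C$ have $K$ rows with at most $\rho q+o(q)$ non-zero entries, where $\rho<1/2$. Then there is a set $B$ of at most $\rho q+o(q)$ columns such that all but $o(q)$ rows have, outside $B$, either $o(q)$ or at least $(1-\rho)q-o(q)$ non-zero entries.

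By counting coefficients, there is a non-zero form $\sigma$ of bidegree $(K-k-1,j)$, with $j=\rho q+o(q)$, vanishing at the non-zero entries of these $K$ rows. Fix another row. Multiply $\sigma$ by the equations of the $q-K$ remaining rows, and by an arbitrary form of degree $r-j$ in the column variable. The product has bidegree $(r,r)$. So on the fixed row, $cf\sigma$ is orthogonal to all binary forms of degree $r-j$. It is therefore zero or has more than $r-j$ non-zero entries. Let $B$ consist of the columns on which $\sigma$ vanishes identically. Outside $B$, the form $f\sigma$ has only $o(q^2)$ zeros. The claim follows.

Now take $c=\chi_{H\cap S}$. We may assume that the distributions of the densities of $c$ in the rows and in the columns converge. If both limits are concentrated at $1/2$, then $S$ is balanced. Otherwise we may assume, after interchanging rows and columns and replacing $c$ by $1-c$ if necessary, that the support of the row distribution has least element $\rho<1/2$.

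Apply the claim. A positive proportion of the rows satisfy its first alternative, and all but $o(q)$ rows have at least $\rho q-o(q)$ non-zero entries. Hence $|B|=\rho q+o(q)$. Apart from $o(q)$ rows, a row of the first kind agrees with $\chi_B$ up to $o(q)$ entries, and a row of the second kind has only $o(q)$ zeros outside $B$. Let $A$ be the set of rows of the second kind.

Subtract from $c$ the characteristic functions of the rows in $A$ and of the columns in $B$. The result $c'\in\mathcal C$ has the values $-1,-2\neq0$ on $A\times B$. So, with $o(q)$ exceptions, $c'$ has $o(q)$ non-zero entries in the rows of the first kind and $\rho q+o(q)$ in the rows of $A$. The claim, applied to $c'$ with $0$ in place of $\rho$, forces $\rho=0$ or $|A|=o(q)$. In the first case $c$ is close to a union of rows, and in the second to a union of columns. The same then holds for $1-c$.
\end{proof}

We recall some classical facts on an irreducible surface $S$ of degree $d\geq3$ that is not a cone, valid in every characteristic (see e.g.\ \cite{Kol}). Here lines are taken over $\F$, and all bounds depend on $d$ only. Either $S$ contains a bounded number of lines, or it is {\em ruled}. In the ruled case each point of $S$ lies on a bounded number of its lines, and outside a curve of bounded degree on exactly one. If $S$ is defined over $\gf(q)$, it has $q^2+O(q^{3/2})$ points in $\pg(3,q)$ \cite{LW}.

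\begin{lemma}\label{le:ruled}
Let $S$ be such a ruled surface of bounded degree, defined over $\gf(q)$, and let $Z\subseteq S\cap\pg(3,q)$ be a $\CB(r)$ set with $r=q-o(q)$. Then all but $O(q)$ points of $Z$ lie on a family of at most $(1+o(1))|Z|/q$ lines.
\end{lemma}

\begin{proof}
Remove from $Z$ the zeros of a form of bounded degree that vanishes on the exceptional curve but not on $S$. This costs $O(q)$ points and lowers $r$ by $O(1)$. Each remaining point lies on a unique line of $S$, which is therefore defined over $\gf(q)$. Let there be $n$ such lines. Each meets $O(1)$ others, so counting the points of $S$ gives $n\leq q+o(q)$.

Let $P\in Z$ lie on the line $L$ of this family. Any other line on $P$ meets $S$ in at most $d$ points, and so meets $O(1)$ lines of the family. Hence, from any sufficiently large constant number of lines of the family, we can choose three pairwise skew ones, skew to $L$, with no common transversal through $P$. The quadric through these three lines misses $P$.

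Put $K=\max(0,n-r)=o(q)$. Cover $3K$ lines by $K$ such quadrics, and cover each further line other than $L$ by a plane missing $P$. The total degree is $n-1-K\leq r$. Add planes missing $P$ until the degree is $r$. There are now $r-2K$ planes, and all but $O(1)$ of them can be made to pass through a prescribed point of $L\setminus\{P\}$. The product cannot vanish on all of $Z\setminus\{P\}$. So $|Z\cap L|\geq r-2K-O(1)=q-o(q)$, and the lemma follows.
\end{proof}

\subsection{Lines of holes}

Call a line {\em long} if it contains $q-o(q)$ holes. The error term is uniform, and we enlarge it a bounded number of times.

\begin{lemma}\label{le:long}
Suppose that $\delta/q$ is bounded away from zero. Then all but $o(q^2)$ holes lie on a family of $\delta+o(q)$ long lines.
\end{lemma}

\begin{proof}
{\em Step 1: splitting $H$.} Let $\Phi$ be the greatest common divisor of the forms of degree $m_0=\lfloor q^{0.9}\rfloor$ vanishing on $H$. These forms impose fewer than $q^2$ conditions, whereas divisibility by $\Phi$ imposes at least $m_0^2\deg\Phi/6$. So $\deg\Phi=O(q^{0.2})$.

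Let $Z_0$ be the set of holes at which $\Phi\neq0$. It is a $\CB(q-o(q))$ set on which two coprime forms of degree at most $m_0$ vanish. By Lemma~\ref{le:curve}, it lies on a curve of degree at most $(1+o(1))|Z_0|/q$.

Let $f_0$ be a non-zero form of least degree vanishing on $Z_0$. Its degree is $O(q^{2/3})$, and by minimality it is coprime to $\Phi$. Let $S_i:\Phi_i=0$, for $i\geq1$, be the distinct components of $\Phi=0$, of degrees $d_i$. Put
\[
f_i=f_0\prod_{j\neq i}\Phi_j,\qquad Z_i=\{P\in H:f_i(P)\neq0\},\qquad\alpha_i=|Z_i|/q^2 .
\]
Then $Z_i\subseteq S_i$ is a $\CB(q-O(q^{2/3}))$ set, and $\sum\alpha_i<1$. If $Z_i$ is non-empty, then $S_i$ is defined over $\gf(q)$, since its conjugates are components as well. The holes outside $Z_0,Z_1,\dots$ lie on curves of total degree $O(q^{0.2+2/3})$, so there are $o(q^2)$ of them.

Call $Z_i$ {\em large} if $\alpha_i\geq\eta^2d_i$. For fixed $\eta>0$, the number of large sets and their degrees $d_i$ are bounded. We let $\eta$ tend to zero so slowly that the error terms below keep their stated order when summed over the large sets. By Corollary~\ref{co:surface}, whenever $\alpha_i/d_i\leq1/4-\eta$, the set $Z_i$ lies on a curve $\Gamma_i\subset S_i$ with
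\begin{equation}\label{eq:deg}
\deg\Gamma_i\leq\frac{(1+o(1))\,\alpha_iq}{1-\sqrt{\alpha_i/d_i}} .
\end{equation}
If $Z_i$ is not large, this bound is $(1+o(1))|Z_i|/q$.

Let $Z_i$ be large. Then $S_i$ is not a plane. It is not a cone either. Indeed, the vertex lies in fewer than $2q$ rich planes, each containing at most $d_i$ generators, so Lemma~\ref{le:holes}(ii) would allow only $O(d_iq)$ holes on $S_i$. If $S_i$ is ruled with $d_i\geq3$, or is a hyperbolic quadric that is not balanced, then Lemmas~\ref{le:ruled} and~\ref{le:quadric} cover all but $o(q^2)$ points of $Z_i$ by $|Z_i|/q+o(q)$ lines.

Call the other large sets {\em bad}. For a bad set, $S_i$ is a balanced quadric, an elliptic quadric, or a surface with boundedly many lines. Let $\beta$ be the sum of their $\alpha_i$. We have obtained a curve $\Gamma$ with
\[
\deg\Gamma\leq\delta-\beta q+o(q)
\]
that contains all but $o(q^2)$ of the holes outside the bad sets. Call the exceptions {\em stray}. A hole lies in fewer than $2q$ rich planes, so all but $o(q^2)$ rich planes contain only $o(q)$ stray holes.

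{\em Step 2: $\beta=o(1)$.} Suppose that $\beta$ is bounded away from zero. At most $(q+1)\deg\Gamma$ planes contain a component of $\Gamma$. So at least $\beta q^2-o(q^2)$ rich planes contain no such component and only $o(q)$ stray holes. Each of them contains at least
\[
q+\delta-\deg\Gamma-o(q)\geq(1+\beta)q-o(q)
\]
points of the bad sets. From these planes discard the following, $o(q^2)$ in all:
\begin{itemize}
\item those containing one of the $o(q)$ exceptional lines of a balanced quadric;
\item those containing a line of another bad $S_i$, or a component of its curve $\Gamma_i$;
\item those tangent to two bad quadrics.
\end{itemize}
Let $\pi$ be one of the remaining planes.

We have $|\pi\cap Z_i|\leq(2\alpha_i+o(1))q$ for every bad set. For a balanced quadric this is clear, as $\alpha_i=1/2+o(1)$ and $|\pi\cap Z_i|\leq q+o(q)$. For the other bad sets, $|\pi\cap Z_i|\leq\deg\Gamma_i$ whenever (\ref{eq:deg}) applies. If $d_i\leq3$, we also have $|\pi\cap Z_i|\leq q+o(q)$, since $\pi\cap S_i$ contains no line of $\pg(3,q)$. These two bounds cover every case except $d_i=4$ with $\alpha_i=1-o(1)$, where we use $|\pi\cap H|<2q$.

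The same bounds give a constant smaller than $2$, unless $(d_i,\alpha_i)$ is close to $(2,1/2)$ or to $(4,1)$. Summing over the bad sets gives $1+\beta\leq2\beta+o(1)$. As $\beta<1$, we conclude that $\beta=1-o(1)$ and that equality holds asymptotically. So all but $o(q^2)$ holes lie on one bad quartic, or on two bad quadrics with $\alpha_i=1/2+o(1)$.

The plane $\pi$ has $2q-o(q)$ holes on this surface of degree four, and $o(q)$ other holes. By Weil's bound and the choice of $\pi$, the section consists of a non-singular conic $C$ together with either a second non-singular conic $C'$, or two lines $L,L'$ with $q/2+o(q)$ holes each. By Lemma~\ref{le:holes}(ii), each of the $q^2/2+O(q)$ lines of $\pi$ external to $C$ contains a hole. We show that this is impossible.

In the first case, each point of $C'\setminus C$ lies on $q/2+O(1)$ external lines of $C$, and all but $O(q)$ lines meeting $C'$ meet it twice. So only $q^2/4+o(q^2)$ external lines contain a hole.

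In the second case, let $X\in L\setminus(H\cup C\cup L')$. For $Y\in L'$, the line $XY$ is external precisely when a certain binary quadratic form $D_X(Y)$ is a non-square. The two distinct roots of $D_X$ are the points of $L'$, over $\F$, on the tangents from $X$. Since a point lies on at most two tangents, we can choose $X_1,X_2$ for which these forms are not proportional. By Weil's bound, there are $3q/4+O(\sqrt q)$ points $Y$ for which $X_1Y$ or $X_2Y$ is external. All but $o(q)$ of them must be holes, but $L'$ has only $q/2+o(q)$ holes. This contradiction proves that $\beta=o(1)$.

{\em Step 3: long lines.} Now $\Gamma$ has degree at most $\delta+o(q)$ and contains all but $o(q^2)$ holes. So all but $o(q^2)$ rich planes contain more than $\deg\Gamma$ points of $\Gamma$, and hence a component of $\Gamma$. The components that are not lines of $\pg(3,q)$ account for $O(q)$ planes.

A line $L$ lies in $m(L)\leq q+1$ rich planes, and there are $\delta(q+1)$ rich planes. Therefore $\Gamma$ contains $\delta+o(q)$ long lines, and all but $o(q^2)$ rich planes contain one of them. The polars of these lines are long too, and they cover all but $o(q^2)$ holes.
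\end{proof}

\begin{lemma}\label{le:line}
There is a constant $q_0$ such that, for all odd $q\geq q_0$, every admissible set with $1\leq\delta\leq q-2$ contains a line.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $q\to\infty$. By Lemma~\ref{le:holes}(ii), no line has more than $\delta$ holes. If $\delta=o(q)$, this contradicts Lemma~\ref{le:small} for $e=\chi_H$. So we may apply Lemma~\ref{le:long}, and we obtain a family $\L$ of long lines. Consequently $\delta=q-o(q)$ and $|\L|=q+o(q)$.

A plane contains at most two long lines. By Lemma~\ref{le:holes}(i) and (ii), a point $X$ lies on at most $1+\chi_H(X)$ long lines. Hence
\[
e=\chi_H-\sum_{L\in\L}\chi_L
\]
has values in $\{0,1,-1\}$. It has $o(q^2)$ positive values and its sum is $o(q^2)$, so Lemma~\ref{le:small} applies.

The lines from that lemma on which $e$ is mostly $1$ are long and do not belong to $\L$. Add them to $\L$. The positive values of the new function $e$ are confined to $o(q)$ lines on which $e$ is mostly $-1$. So a second application of Lemma~\ref{le:small} covers the support of $e$ by lines $M_1,\dots,M_\nu$, with $\nu=o(q)$, on each of which $e=-1$ at $q-o(q)$ points.

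Each $M_j$ meets $q-o(q)$ lines of $\L$. If two of the $M_j$ met, then $q-o(q)$ lines of $\L$ would meet both, and all but two of these would lie in one plane. So the $M_j$ are pairwise skew.

The function $e+\sum_j\chi_{M_j}$ therefore has values in $\{0,1,2\}$. Its support lies on the $M_j$ and has $o(q)$ points on each. As $p$ is odd, this support is a $\CB(q-1)$ set. But any one of its points can be separated from the others by $o(q)$ planes. Hence the support is empty, that is,
\[
\chi_H=\sum_{L\in\L}\chi_L-\sum_{j=1}^\nu\chi_{M_j},\qquad\delta=|\L|-\nu .
\]
Cancel any line occurring in both sums. We have $\nu\geq1$, since $H$ contains no line. Every point of $M_1$ lies on a line of $\L$, so $|\L|\geq q+1$. Because $\delta\leq q-2$, it follows that $\nu\geq3$.

Now $q-o(q)$ lines of $\L$ meet $M_1$, $M_2$ and $M_3$, and so belong to one regulus $\R$. Every $M_j$ meets at least three of them, so it belongs to the opposite regulus. Put $\kappa=|\R\setminus\L|$. If $\kappa=0$, then every line of the opposite regulus other than the $M_j$ lies in $H$. Hence $\kappa\geq1$.

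Consider the $\nu\kappa$ points where the $M_j$ meet the lines of $\R\setminus\L$. They must be covered by the lines of $\L\setminus\R$, and
\[
|\L\setminus\R|=\delta+\nu-(q+1-\kappa)\leq\nu+\kappa-3 .
\]
Each of these lines contains at most two of the points, and at most one if $\kappa=1$. For $\kappa=1$ we get $\nu\leq\nu-2$. For $\kappa\geq2$ we get $\nu\kappa\leq2(\nu+\kappa-3)$, that is, $(\nu-2)(\kappa-2)\leq-2$. Both are impossible.
\end{proof}

We can now prove the extension theorems.

\begin{theo}\label{th:W}
Let $h>1$ and $q\geq q_0$. Every partial spread of $\W(3,q)$ with deficiency $\delta\leq q-2$ is contained in a unique spread of $\W(3,q)$.
\end{theo}

\begin{proof}
By repeated use of Lemmas~\ref{le:line} and~\ref{le:holes}(iii), the holes can be partitioned into $\delta$ lines. Adding these gives a spread of $\pg(3,q)$ with at most $q-2$ non-isotropic lines. By Theorem~\ref{th:spread}, all its lines are isotropic. A union of $\delta\leq q$ lines contains no further line, so the extension is unique.
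\end{proof}

\begin{theo}\label{th:main}
Let $h>1$ and $q\geq q_0$. Let $U\subset\ag(3,q)$ have size $q^2-\varepsilon$, with $\varepsilon\leq q-2$, and suppose that $U$ determines no point of a non-singular conic of $\pi_\infty$. Then $U$ is contained in a unique set $\bar U$ of $q^2$ points that determines the same directions as $U$.
\end{theo}

\begin{proof}
Identify $\ag(3,q)$ with the symmetric $2\times2$ matrices, in such a way that the conic is $\det M=0$. Then $L_\infty$ and the lines $L_M$, $M\in U$, form a partial spread of $\W(3,q)$ with deficiency $\varepsilon$. By Theorem~\ref{th:W}, there is a unique set $\bar U\supseteq U$ of $q^2$ points not determining the conic. It remains to show that $\bar U$ has no new directions.

For a linear form $\lambda$, consider the R\'edei polynomial
\[
\prod_{u\in\bar U}(X-\lambda(u))=X^{q^2}+\sum_{j\geq1}\sigma_j(\lambda)X^{q^2-j}.
\]
It equals $(X^q-X)^q$ whenever $\lambda$ vanishes at a point of the conic. So for $j\leq q$, the form $\sigma_j$ of degree $j$ vanishes on $q+1$ lines of the dual plane, and is zero.

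Let $t$ be a direction not determined by $U$, and let $\ell_1,\dots,\ell_\varepsilon$ be the affine lines through $t$ that miss $U$. If $\lambda$ vanishes at $t$, then
\[
\prod_{u\in U}(X-\lambda(u))\prod_i(X-\lambda(\ell_i))=(X^q-X)^q .
\]
Comparing the first $\varepsilon+1$ coefficients of the last two displays gives
\[
\prod_{u\in\bar U\setminus U}(X-\lambda(u))=\prod_i(X-\lambda(\ell_i)).
\]
Thus every affine plane through $t$ contains as many new points as lines $\ell_i$. A multiset in $\ag(2,q)$ is determined by its intersection numbers with lines. Projecting from $t$, we see that the new points lie one on each $\ell_i$. So $\bar U$ does not determine $t$.
\end{proof}

\section{An application}

The points and lines of a non-singular quadric of $\pg(4,q)$ form the generalized quadrangle $\Q(4,q)$, which is the dual of $\W(3,q)$, see \cite{PT}. A {\em partial ovoid} is a point set meeting every line of the quadrangle at most once. It is an {\em ovoid} if it has $q^2+1$ points, and {\em maximal} if no point can be added. Partial ovoids of $\Q(4,q)$ correspond to partial spreads of $\W(3,q)$.

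In even characteristic, the largest maximal partial ovoids that are not ovoids have $q^2-q+1$ points \cite{BDBS}. The next theorem settles the remaining non-prime orders, apart from finitely many.

\begin{theo}\label{th:ovoid}
Let $q=p^h\geq q_0$, with $p$ odd and $h>1$. Every partial ovoid of $\Q(4,q)$ with more than $q^2-q+2$ points is contained in a unique ovoid, and there are maximal partial ovoids with exactly $q^2-q+2$ points.
\end{theo}

\begin{proof}
The first statement is the dual of Theorem~\ref{th:W}. For the second we recall the standard example. Let $\mathcal E$ be an elliptic hyperplane section, and let $P$ be a point of $\Q(4,q)$ outside it. The points of $\mathcal E$ collinear with $P$ form a conic $C$. As $q$ is odd, exactly one other point $P'$ is collinear with all points of $C$, and it is not collinear with $P$. So
\[
\O=(\mathcal E\setminus C)\cup\{P,P'\}
\]
is a partial ovoid of size $q^2-q+2$. No point of $C$ can be added. Every other point outside $\O$ is collinear with the points of a conic of $\mathcal E$ different from $C$. Hence $\O$ is maximal.
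\end{proof}

Dualizing $\O$ and taking one of its lines as $L_\infty$ gives a non-extendable affine set with $\varepsilon=q-1$. So Theorem~\ref{th:main} is sharp as well.

A sharply transitive subset of $\mathrm{SL}(2,q)$, acting on the non-zero vectors, would have $q^2-1$ elements. None exists for $q\geq13$ \cite{DBG,BM}. For large non-prime $q$ we can determine, to within two elements, how close one can get.

\begin{cor}
Let $q$ be as in Theorem~\ref{th:ovoid}. The largest size of a subset of $\mathrm{SL}(2,q)$ in which no two elements agree on a non-zero vector lies between $q^2-q$ and $q^2-q+2$.
\end{cor}

\begin{proof}
Write the quadric as $\det M=x_0^2$. The subsets in question are the partial ovoids that miss the hyperbolic section $x_0=0$. An ovoid has exactly $q^2-q$ points outside this section. This gives the lower bound, and with Theorem~\ref{th:ovoid} also the upper bound.
\end{proof}

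We have not computed $q_0$. However, Mesner \cite{Mes} proved that a partial spread of $\pg(3,q)$ with deficiency at most $\sqrt q$ lies in a spread. Together with Theorem~\ref{th:spread}, this shows for {\em every} odd non-prime $q$ that a partial ovoid of $\Q(4,q)$ with at least $q^2+1-\sqrt q$ points extends to an ovoid.

The hypothesis $h>1$ enters only through Theorem~\ref{th:spread}, which fails for $q=5,7,11$. We do not know whether that theorem holds for all large primes. If it does, then so does Theorem~\ref{th:ovoid}, by Lemma~\ref{le:line}.

\end{document}
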